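\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\select}{\mathrm{select}}

\title{On the Redundancy of Permutations Compressed by Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation of $[1..n]$ made of $\rho$ monotone runs, whose lengths have entropy $\HH$, is known to fit in $n\HH+O(\rho\lg n)+o(n)$ bits with the permutation and its inverse computable in time $O(1+\lg\rho/\lg\lg n)$. We reduce the $o(n)$ term to $O(n/\lg^t n)$ while only \emph{adding} $O(t)$ to the query time. This holds for every $t$ in the cell-probe model, and down to polynomially small redundancy on the word RAM. The dependence on $t$ is optimal. In particular, $n\HH+O(\rho\lg n)$ bits suffice for queries with $O(\lg n/\lg\lg n)$ probes. The same trade-off holds for access, rank and select on strings over any alphabet.
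\end{abstract}

\section{Introduction}

A data structure for a permutation $\pi$ of $[1..n]$ is usually asked for both $\pi(i)$ and $\pi^{-1}(j)$. The permutations behind inverted indexes and compressed suffix arrays consist of few monotone runs, and so need far fewer than $\lg n!$ bits. Let the runs have lengths $n_1,\dots,n_\rho$, and let $\HH=\sum_c\frac{n_c}{n}\lg\frac n{n_c}$. Barbay and Navarro \cite[Theorem~4]{BN11} store $\pi$ in $n\HH+O(\rho\lg n)+o(n)$ bits and answer both queries in time $O(1+\lg\rho/\lg\lg n)$, or $O(1+\HH/\lg\lg n)$ on average.

The $o(n)$ term pays for directories, and it is the main overhead unless $\rho$ is close to $n$. For rank on a bitmap the price of such directories is understood: time $t$ buys redundancy $n/\lg^{\Theta(t)}n$ \cite{Pat08,PV10,Yu19}. The structure for $\pi$, however, is a tree of sequences of height $\lg\rho/\lg\lg n$. Shrinking each directory separately multiplies that height by $t$. At the original query time this leaves a redundancy of $n/\mathrm{polylog}\,n$, and we know of no published bound below that.

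We show that the two costs can be added instead. Theorem~\ref{thm:main} gives
\[
n\HH+O(\rho\lg n+n/\lg^t n)\ \text{bits}\qquad\text{and time}\qquad O(t+\lg\rho/\lg\lg n),
\]
with average time $O(t+\HH/\lg\lg n)$. It holds on the word RAM for $t\le\varepsilon\lg n/\lg\lg n$, and in the cell-probe model for all $t$. At the original worst-case time, the $o(n)$ term thus becomes $n/(\rho\lg n)^c$ for any constant $c$, plus $n^{1-\Omega(1)}$ on the RAM. At the far end of the trade-off it disappears. The dependence on $t$ matches a lower bound of P\u{a}tra\c{s}cu and Viola. Our construction algorithm is slower than that of \cite{BN11}.

We cut every node of the tree into small buckets. A query moves between nodes by means of local counts, and pays for the $t$ levels only once. These counts are too many to be stored as an index, so they must be part of the encoding. They form contingency tables, and the margins of each table are entries of two coarser ones. Decoding a table from its margins would therefore visit a two-dimensional family of ancestors, which brings back the product. Our main step is an encoding of these tables, with negligible loss, in which a query rarely has to follow such a dependency.

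\section{Basic Concepts and Previous Work}

\subsection{Entropy}

We write $\MM(n_1,\dots,n_\rho)=n!/\prod_c n_c!$ for the number of strings with these symbol frequencies. It satisfies $\lg\MM\le n\HH$. For a string $S$, the entropy of its frequencies is denoted $\HH_0(S)$. A \emph{digit of radix $R$} is an integer in $[0..R-1]$, and its size is $\lg R$ bits.

\subsection{Succinct Sequences and Permutations}

On a string $S$, $\rank_c(i)$ counts the occurrences of $c$ in $S[1..i]$ and $\select_c(k)$ finds the $k$th one. A \emph{wavelet tree} \cite{GGV03} has the $\sigma$ symbols as leaves. Each internal node records, for the positions whose symbol lies below it, the child that contains the symbol. Multiary wavelet trees take $n\HH_0(S)+o(n)$ bits and time $O(1+\lg\sigma/\lg\lg n)$ \cite{FMMN07,GRR08}. Faster queries, for strings and for permutations with runs, are known with the larger redundancy $o(n\HH_0)+o(n)$ \cite{BCGNN14,BeN15}. Without compression, Munro et al.\ \cite{MRRR12} store a permutation in $\lg n!+O(n(\lg\lg n)^5/\lg^2n)$ bits with time $O(\lg n/\lg\lg n)$.

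For compressed bitmaps, P\u{a}tra\c{s}cu \cite{Pat08} reaches redundancy $n/(\lg n/t)^t+n^{1-\Omega(1)}$ in time $O(t)$, and Liang and Zhou \cite{LZ25} extend this to polynomial universes. Yu \cite{Yu19} replaces $\lg n/t$ by $\lg n$ for rank on uncompressed bitmaps.

We borrow several ideas. Writing the distribution of prefix sums as a mixture of simple distributions is due to Yu \cite{Yu19}. Paying for atypical inputs with their rarity appears in \cite{LZ25}. Deciding a variable without its context, except with small probability, comes from local perfect sampling \cite{AJ22}. We recover the cost of the mixture by bits-back coding \cite{HvC93,TBB19}, and we group symbols by frequency as in \cite{BCGNN14}.

\subsection{Model and Parameters}\label{sec:model}

Words have $\Theta(\lg n)$ bits and $n$ is large. On the word RAM all lookup tables count towards the space. In the cell-probe model computation is free and time is the number of words read.

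We use constant-time dictionaries of $O(1)$ words per key \cite{FKS84}. Fusion trees \cite{FW93} find predecessors among $k$ keys in $O(k)$ words and time $O(1+\lg k/\lg\lg n)$. With one tree per range of length $u$, a set of $k$ keys from $[0..U]$ takes $O(1+k+U/u)$ words and time $O(1+\lg u/\lg\lg n)$. We call this a \emph{predecessor structure with step $u$}.

Fix an integer $1\le t\le\lceil\lg n/\lg\lg n\rceil$. Let $L=\lceil\lg n\rceil$, let $g$ be the largest power of two not exceeding $L^{1/400}$, and put
\[
B=g^4\le L^{0.01},\qquad b=\lceil L^{0.9}\rceil,\qquad K=L^{120},\qquad \Lambda=L^{t+250},\qquad W=\Lambda\,2^{\lceil L^{0.92}\rceil}.
\]
An object is \emph{short} if it has $O(\lg W)$ bits. Integers up to $\Lambda^{O(1)}$ are short, and so are $B\times B$ matrices with $O(b)$-bit entries. Every function that we apply to $O(1)$ short arguments is computable in time $W^{O(1)}$. It is therefore evaluated in constant time with a lookup table of $W^{O(1)}$ bits.

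\section{Encoding with Fractions of a Bit}

This section adapts three known tools to our needs. The first is the change of base of Dodis et al.\ \cite{DPT10}.

\begin{lemma}\label{lem:base}
Let $d,r\ge2$. Digits $y_1,\dots,y_k$ of radices $R_i\ge dr^2$ can be written as $k$ nonempty fields in base $d$, each of $O(\lg\max_iR_i)$ bits, followed by a carry of radix at most $R_k$. Each $y_i$ is determined by two consecutive parts, and the size grows by $O(k/r)$ bits.
\end{lemma}
\begin{proof}
Start with a carry of radix $C_0=1$. Let $M_i$ be least with $d^{M_i}\ge rC_{i-1}$, and let $E_i=\lfloor d^{M_i}/C_{i-1}\rfloor$, so that $r\le E_i<dr$. Field $i$ has $M_i$ digits and holds the previous carry and $y_i\bmod E_i$. The next carry is $\lfloor y_i/E_i\rfloor$, of radix $C_i=\lceil R_i/E_i\rceil$. Each of the two roundings loses a factor of at most $1+1/r$.
\end{proof}

The second is a variant of the spill-over trees of \cite{Pat08}.

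\begin{lemma}\label{lem:bucket}
Consider strings of length $U\le\Lambda^2$ over at most $B$ symbols, with given frequencies, where the symbols other than the last occur at most $K^2$ times in total. Such a string can be represented by $M$ bits and a \emph{spill} digit of radix $R\le3W^5$, where $M$ and $R$ depend only on the frequencies and $M+\lg R\le\lg\MM+O(1/W)$. Given the frequencies and the spill, access, rank and select take time $O(1+\log_BU)$.
\end{lemma}
\begin{proof}
If $U\le1$ nothing is stored. Otherwise split the string evenly into $B$ parts and represent them recursively. The list $x$ of the frequencies of the parts takes at most $W$ values.

For fixed $x$, concatenate the bits of the parts. Merge their spills into digits of radix between $2W^8$ and $W^{O(1)}$, and apply Lemma~\ref{lem:base} with $d=2$ and $r=W^4$. A leftover small digit joins the carry. This gives $M_x$ bits and a digit of radix $R_x=W^{O(1)}$, which we view as one integer below $2^{M_x}R_x$, with the digit on top.

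Let $A=\sum_x2^{M_x}R_x$ and $M=\max(0,\lfloor\lg(A/W^5)\rfloor)$. Keep the $M$ low bits of the integer, and let the spill enumerate the pairs formed by $x$ and the high part. Its radix is $A$ if $M=0$, and at most $A/2^M+W$ otherwise. Each of the $O(U)$ recursion nodes thus loses $O(B/W^4)$ bits.

A query obtains $x$ and the high part from the spill by lookup. It keeps the high part in working memory as an extension of the bit string, chooses a part from $x$, reads the spill of that part, and descends.
\end{proof}

The third stores data without pointers. An \emph{item} is a digit of radix between $W^3$ and $W^{O(1)}$ with a unique key of $O(L)$ bits. The reader of an item must supply its key and its radix. A \emph{filler} is a bit array that is read by position. The next lemma is a mixed-radix form of the augmented retrieval of Hu et al.\ \cite{HLYZZ25,HKL25}, and follows their use of a filler to make equations sparse.

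\begin{lemma}\label{lem:pack}
Suppose that $k$ items and a filler of $f$ bits, $kL^4\le f\le n^{O(1)}$, have total size $s$. They can be stored, so that an item or a word of the filler is read in constant time,
\begin{itemize}
\item[(a)] on the word RAM, in $s+O(fL/W)+W^{O(1)}$ bits, built in expected time $(f+1)W^{O(1)}$;
\item[(b)] in the cell-probe model with free random bits, in $s+O(L)$ bits, with probability at least $2/3$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $p=n^{O(1)}$ be a prime that is at least $kL^3$ and at least every radix. Hash each key to two random coordinates of a vector $u\in\mathbb F_p^{8k}$. An item of radix $R$ will be read as the sum in $\mathbb F_p$ of its two coordinates, reduced modulo $R$. The keys are the edges of a multigraph whose expected number of cycles is at most $\sum_{i\ge1}4^{-i}/(2i)<1/6$. If it has no cycle, the $k$ sums are linearly independent. The set $V$ of vectors that give all items correctly then has size at least $v=p^{7k}\prod\lfloor p/R\rfloor$.

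Let $j=\lfloor\log_pv\rfloor-1$, let $A$ be a random $j\times8k$ Toeplitz matrix, and let $a$ be a random vector. The values $Au+a$ are uniform and pairwise independent. By Chebyshev's inequality, any target chosen independently of $a$ is attained on $V$ with probability at least $1-1/p$.

The map $u\mapsto Au$ is part of a polynomial product, so it has a circuit of $G=O(kL^2)$ linear gates of fan-in two \cite{CK91}. Convert $O(kL^3)$ filler bits into $G+j$ elements of $\mathbb F_p$, using Lemma~\ref{lem:base} with $d=r=p$, and keep the rest verbatim. We store $u$ and one value per gate: the gate applied to its stored inputs, plus a filler element of its own. The stored outputs equal $Au+c$, where $c$ does not depend on $u$ or $a$. Choose $u\in V$ so that $Au+c+a$ consists of the last $j$ filler elements. Every filler element is now a function of at most three stored values. Convert the stored values to binary, three at a time, with Lemma~\ref{lem:base}. The space beyond the filler is
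\[
(8k-j)\lg p+O(L)\le\sum\lg\frac{p}{\lfloor p/R\rfloor}+O(L).
\]
Taking $p\ge kL^3\max R$ proves (b).

For (a), round every radix $R$ up to a prime. This adds $O(R^{2/3})$ to it \cite{Ing37}, and so $O(1/W)$ bits. Distribute the $k_p$ items of radix $p$ into $\lceil k_p/W\rceil$ groups by universal hashing. An expected $O(1/W)$ fraction falls in groups larger than $W^2$, and goes to a dictionary. Treat each other group as above with its own prime $p$. Now $V$ is an affine space, so $u$ is found by Gaussian elimination.

The groups share their randomness, as in \cite{DR09}. Each group maps its keys injectively to $[1..W^5]$ with a hash function of $O(L)$ bits. For each prime and group size we tabulate $O(L)$ independent choices of the coordinates, the circuit and $a$. With high probability every group finds a choice that works, and records it. Finally, each group receives a filler segment whose length is a multiple of $W$, which needs at most $W^{O(1)}$ bits of padding overall. One pointer per $W$ filler bits locates the group.
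\end{proof}

\section{Wavelet Trees of Three Shapes}\label{sec:core}

In Section~\ref{sec:runs} we reduce permutations to strings of the following kinds.

\begin{definition}
An \emph{instance} is a string of length $m\le n$ together with an ordered tree whose $\sigma$ leaves are its symbols. The \emph{mass} $m_v\ge1$ of a node counts the positions whose symbol is below $v$, and $\ell_v$ is the least mass of a child of $v$. The tree is one of the following.
\begin{itemize}
\item \emph{Complete:} a complete $B$-ary tree whose leaf masses are within a factor $4$ of each other.
\item \emph{Star:} a root with at most $B$ leaves, each of mass at least $m/L^2$.
\item \emph{Caterpillar:} each internal node $v$ has two children, the first of mass at most $m_v/B$ and the second a leaf. All leaves have mass at least $m/\Lambda$.
\end{itemize}
We put $h=\lceil\log_B(\Lambda m/m_{\min})\rceil$, where $m_{\min}$ is the least mass of a leaf.
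\end{definition}

Our aim is to store an instance in about $\lg\MM$ bits with query time $O(h)$.

\subsection{Structure}

Starting from $[1..m]$, split each interval $(x,x+U]$ recursively at the points $x+\lfloor jU/B\rfloor$. An interval of depth $a$ then has length $\lfloor m/B^a\rfloor$ or $\lceil m/B^a\rceil$. Let $N(v,I)$ count the positions of $I$ whose symbol is below $v$. We regard $(v,I)$ as a rectangle of leaves and positions. Its \emph{level} is the pair of depths of $v$ and $I$, so there are at most $L^2$ levels.

For an internal node $v$, let $a_v$ be the largest $a$ with $B^a\le\max(1,\ell_v/K)$. It does not increase from a node to its children. If $I$ has depth $a_v$, we call $(v,I)$ a \emph{bucket}. Its content is the part of the wavelet tree sequence of $v$ that comes from $I$.

If $I$ has depth $a<a_v$, we call $T=(v,I)$ a \emph{tile}. Let $u_1,\dots,u_p$ be the children of $v$ and $I_1,\dots,I_B$ those of $I$. The \emph{entries} of $T$ are the rectangles $(u_i,I_j)$, and its matrix is $X_{ij}=N(u_i,I_j)$. We put
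\[
\lambda_i=m_{u_i}/m_v,\qquad \mu_i=m_{u_i}/B^{a+1},\qquad \tau^2=\textstyle\sum_i\mu_i,
\]
and let $\omega$ be the largest power of two with $\omega^2\le\min_i\mu_i$. Thus $\omega\ge L^{60}/2$. In a complete tree all rows are called \emph{active}. In the other two shapes all rows but the last are active. An active row has $\mu_i\le4L^2\omega^2$.

Let $v^+$ and $I^+$ be the parents of $v$ and $I$. The \emph{parents} of $T$, when they exist, are the tiles
\[
T^\leftarrow=(v,I^+),\qquad T^\uparrow=(v^+,I),\qquad T^\nwarrow=(v^+,I^+).
\]
The row sums $r_i$ of $X$ are a column of $X^\leftarrow$, its column sums $c_j$ are a row of $X^\uparrow$, and its total $z$ is an entry of $X^\nwarrow$. In a random string with these margins, $X$ has probability
\[
P(T)=\frac{\prod_ir_i!\,\prod_jc_j!}{z!\,\prod_{ij}X_{ij}!}=\frac{\prod_j\MM(X_{1j},\dots,X_{pj})}{\MM(r_1,\dots,r_p)}.
\]
The second form telescopes over the tiles of one node. The multinomial coefficients of the nodes multiply to that of the instance. Hence
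\begin{equation}\label{eq:budget}
\lg\MM=\sum_{\text{tiles }T}\lg\frac1{P(T)}+\sum_{\text{buckets}}\lg\MM(\text{frequencies in the bucket}).
\end{equation}
This is our budget for each tile and bucket.

\subsection{Atypical Counts}

For an entry $R=(u_i,I_j)$ with count $N=X_{ij}$, define
\[
\bar N=\frac{m_{u_i}|I_j|}{m},\qquad E=\frac{r_ic_j}{z},\qquad \chi=\bigl(\sqrt N-\sqrt{\bar N}\bigr)^2,\qquad \iota=N\ln\frac NE-N+E,
\]
with $E=0$ if $z=0$ and $\iota=E$ if $N=0$. With $\psi(x)=x!\,(e/x)^x$ we have
\begin{equation}\label{eq:stirling}
P(T)=\frac{\prod_i\psi(r_i)\prod_j\psi(c_j)}{\psi(z)\prod_{ij}\psi(X_{ij})}\,\exp\Bigl(-\sum_{ij}\iota_{ij}\Bigr).
\end{equation}
A tile is \emph{irregular} if one of its entries has $\chi>L^{14}$ or $\iota>L^7$. Let $\Sigma$ be the sum of all the values $\iota$ that exceed $L^7$. Since $\iota\ge0$ and $1\le\psi=O(\sqrt n)$, the budgets of the irregular tiles add up to at least $\Sigma$. The next lemma shows that this is enough to store them wastefully.

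\begin{lemma}\label{lem:rare}
The values $\chi$ that exceed $L^{14}$ add up to $O(L^6\Sigma)$. Hence there are $O(\Sigma/L^7)$ irregular tiles.
\end{lemma}
\begin{proof}
Put $d(R)=N(R)/\bar N(R)$ and $y(R)=\ln(N(R)/E(R))$. For $R=(u,J)$ we have
\[
y(R)=\ln d(u,J)-\ln d(u^+,J)-\ln d(u,J^+)+\ln d(u^+,J^+),
\]
and $d=1$ when the node is the root or the interval is $[1..m]$. So if $N(R)>0$, then $\ln d(R)$ is the sum of $y(R')$ over the at most $L^2$ entries $R'\supseteq R$. Also $\iota=N(y-1+e^{-y})\ge N\min(1,y^2)/3$. Now let $\chi(R)>L^{14}$.

If $d(R)\ge1/4$, then $\chi(R)=O(N(R)\min(1,\ln^2d(R)))$. Some $R'\supseteq R$ has $|y(R')|\ge|\ln d(R)|/L^2$, and then
\[
\chi(R)=O\bigl(L^4\iota(R')\,N(R)/N(R')\bigr).
\]

If $d(R)<1/4$, take a maximal entry $R^*\supseteq R$ with $d(R^*)<1/4$. If $E(R^*)\ge\bar N(R^*)/2$, then $\iota(R^*)=\Omega(\bar N(R^*))$. Otherwise the values $y(R')$ with $R'\supsetneq R^*$ add up to $\ln(E(R^*)/\bar N(R^*))<-\ln2$, and all these $R'$ have $d(R')\ge1/4$. Either way some $R'\supseteq R$ has $\iota(R')=\Omega(\bar N(R')/L^4)$. As $\chi(R)\le\bar N(R)$, we get
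\[
\chi(R)=O\bigl(L^4\iota(R')\,\bar N(R)/\bar N(R')\bigr).
\]

In both cases $\iota(R')=\Omega(L^{10})$, so $R'$ is counted in $\Sigma$. For fixed $R'$, each of the two ratios adds up to at most $1$ over the entries $R\subseteq R'$ of one level. Summing over the levels gives the claim.
\end{proof}

A tile is \emph{explicit} if it is irregular or $\min_i\mu_i\ge\Lambda$. It is \emph{coded} otherwise. In a coded tile all counts are at most $\Lambda^3$, and
\begin{equation}\label{eq:typical}
|X_{ij}-\mu_i|\le4L^7\sqrt{\mu_i}.
\end{equation}

\subsection{Rounded Counts}

The matrix $X$ need not be short, so we separate its low bits. Let $F(y,x)$ count the positions up to $x$ that hold one of the first $y$ leaves. A tile has $(p+1)(B+1)$ grid points $(y,x)$, the corners of its entries. Each $X_{ij}$ is the alternating sum of $F$ over four corners. The \emph{unit} of the tile is $q=\max(1,2^{-b}\omega)$. The \emph{rounded matrix} $\hat X$ consists of the same alternating sums of $q\lfloor F/q\rfloor$.

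A grid point that is not on the border of the instance is an inner grid point of exactly one tile, its \emph{owner}. The owner contains every tile that has this grid point, so its unit is a multiple of theirs. The \emph{residue} of the point is $F$ modulo the unit of the owner. We cut residues into pieces of $b$ bits. A \emph{slice} gathers the pieces of equal significance of all the inner points of one tile, and is short.

The grid points of a tile have at most nine owners, found from the base-$B$ numbers of its node and interval. So $O(1)$ slices give any window of $O(b)$ bits of all their residues at once. On the border, $F$ is zero, a cumulative mass, or an endpoint $x+\lfloor jU/B\rfloor$. Each node stores the masses and cumulative masses of its children, both plainly and in slices, in $O(pL)$ bits. In a coded tile, the windows of the endpoints are found by lookup from the $O(\lg\Lambda)$ low bits of $x$ and $U$.

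The \emph{sketch} of a coded tile lists $(\hat X_{ij}-\mu_i)/\omega$ for the active rows, with $\mu_i$ rounded down to a multiple of $2^{-b}\omega$. It is short by \eqref{eq:typical}. Together with the masses it gives any prefix sum of the active rows of $\hat X$ in constant time. The \emph{context} of the tile consists of the margins of $\hat X$ in the same format and the leading $b$ bits of the $\mu_i$. In a caterpillar, the margins kept are the first row sum and, in place of the column sums, the sketch of $T^\uparrow$.

The context is computed in constant time from a column of the sketch of $T^\leftarrow$, a row of the sketch of $T^\uparrow$, and $O(1)$ slices. Indeed, each change of unit needed is by a factor $O(\sqrt B)$. If a parent is missing, the corresponding margins are masses or interval lengths.

An explicit tile stores $O(B^2L)$ bits, reached through a dictionary. It holds $F$ at all its grid points, plainly and in slices, and a fusion tree on the prefix sums of each row. For each coded tile of which it is the parent $T^\leftarrow$ or $T^\uparrow$, it also holds the corresponding margins in the format of a context.

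\subsection{Separating a Tile from Its Margins}

Write, uniquely,
\begin{equation}\label{eq:split}
X_{ij}=\mu_i+\lambda_is/B+\Psi_i/B+\lambda_i\Gamma_j+H_{ij},
\end{equation}
where $\Psi$, $\Gamma$ and every row and column of $H$ add up to zero. The margins determine $s$, $\Psi$ and $\Gamma$. If $T$ is column $j$ of $T^\leftarrow$ and row $i$ of $T^\uparrow$, then
\begin{equation}\label{eq:rec}
\Psi=\Psi^\leftarrow/B+H^\leftarrow_{*j},\qquad
\Gamma=\lambda^\uparrow_i\Gamma^\uparrow+H^\uparrow_{i*},\qquad
s=s^\leftarrow/B+\Gamma^\leftarrow_j.
\end{equation}
We restrict $\Psi$ and $H$ to the active rows, and measure $H$, $\Psi$, $\Gamma$ and $s$ on the scales $\omega$, $\sqrt B\omega$, $\tau$ and $\sqrt B\tau$ respectively. On these scales all four are at most $L^9$ in a coded tile, by \eqref{eq:typical} and $\lambda_i\tau\le2L\omega$. Moreover
\[
\omega^\leftarrow=\sqrt B\omega,\qquad \tau^\leftarrow=\sqrt B\tau,\qquad \tau=\sqrt{\lambda_i^\uparrow}\,\tau^\uparrow\ge\omega^\uparrow,\qquad \lambda_i^\uparrow\le4/B.
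\]
Therefore, after scaling, each recurrence in \eqref{eq:rec} has coefficient $O(B^{-1/2})$ on its first term and at most $1$ on its second.

Storing $H$ would make every entry depend on all its ancestors. We store instead a nearby matrix $Z$, in which the influence of distant ancestors is confined to a few rows and columns. Divide the columns into $g$ equal blocks. For each level, choose one block at random and call its columns \emph{open}. In a complete tree choose open rows in the same way. Let $\beta$ be the uniform distribution on the open columns. Let $\alpha$ be the uniform distribution on the open rows in a complete tree, and put $\alpha_i=0$ on the active rows otherwise.

For a coded tile whose ancestors have been processed, we define three matrices of multiples of $q$ on the active rows.

\paragraph*{The prediction $Y$}
Put $\delta=L^{-30}$. Estimate $\Psi$ and $\Gamma$ by unrolling \eqref{eq:rec} for a constant number of steps, using $Z$ in place of $H$ and dropping the remaining term. The constant is chosen so that the dropped term is at most $\delta$ on its scale. Estimate $s$ likewise from the estimates of $\Gamma$. If the next parent is explicit or missing, stop early, since the margins on that side are then available. At the root of the tree $\Gamma$ and $s$ are $O(1)$, and we estimate them by zero.

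Let $Y$ be the right side of \eqref{eq:split} with these estimates and without $H$, rounded to multiples of $q$. The scaled arithmetic uses $b$ fractional bits. Thus $Y$, in sketch format, is found in constant time from the matrices $Z$ of $O(1)$ ancestors.

\paragraph*{The correction $C$}
Let $e_i$ be the row sums of $\hat X-Y$. In a complete tree, let $e'_j$ be its column sums and $e$ its total. In each row that is not open, $C$ divides $e_i$ as evenly as possible among the open columns. In a complete tree, in each column that is not open, $C$ divides $e'_j$ among the open rows. Where open rows meet open columns we round
\begin{equation}\label{eq:corr}
e_i\beta_j+\alpha_ie'_j-\alpha_i\beta_je,
\end{equation}
and adjust the last open row and column so that $C$ has margins $e_i$ and $e'_j$. All other entries are zero. Every entry of $C$ is within $O(B^2q)$ of \eqref{eq:corr}.

\paragraph*{The stored matrix $Z$}
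We put $Z=\hat X-Y-C$. Its rows add up to zero, and so do its columns in a complete tree.

\begin{lemma}\label{lem:close}
In the active rows of every coded tile, $|Z_{ij}-H_{ij}|\le\delta\omega$.
\end{lemma}
\begin{proof}
We use induction from the ancestors down. Let $\Delta\Psi$, $\Delta\Gamma$ and $\Delta s$ be the true values minus their estimates. The scaled recurrences contract, so the hypothesis gives
\[
\Delta\Psi=O(\delta\sqrt B\omega),\qquad\Delta\Gamma=O(\delta\tau),\qquad\Delta s=O(\delta\sqrt B\tau),
\]
with absolute constants. All roundings together change an entry by at most $L^{12}q=o(\delta\omega)$. Ignoring them, $e_i=\Delta\Psi_i+\lambda_i\Delta s$, $e'_j=\Delta\Gamma_j+\Delta s/B$ and $e=\Delta s$. Substituting in \eqref{eq:corr},
\[
H_{ij}-Z_{ij}=\Delta\Psi_i\Bigl(\beta_j-\frac1B\Bigr)+(\alpha_i-\lambda_i)\Delta\Gamma_j-(\alpha_i-\lambda_i)\Bigl(\beta_j-\frac1B\Bigr)\Delta s.
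\]
Here $|\beta_j-1/B|\le B^{-3/4}$. We also have $|\alpha_i-\lambda_i|=O(B^{-1/4}\omega/\tau)$ in a complete tree, where $\tau=O(\sqrt B\omega)$, and in a caterpillar, where $\lambda_1\le2B^{-1/2}\omega/\tau$. In a star $\Delta\Gamma$ and $\Delta s$ are $O(1)$. So the difference is $O(B^{-1/4}\delta\omega)$, which closes the induction.
\end{proof}

\subsection{Encoding a Tile}\label{sec:code}

Fix a coded tile, the values of $F$ on its boundary, and hence $Y$ and $C$. A \emph{candidate} is a choice of $F$ at the $\kappa=(p-1)(B-1)$ inner points. Equivalently, it is a matrix $Z$ together with $\kappa$ residues.

Write $X_{[ij]}$ for the sum of $X$ over the first $i$ rows and $j$ columns, and number the inner points in decreasing lexicographic order. At the $k$th point $(i,j)$, consider the $2\times2$ table with total $X_{[i+1,j+1]}$, first row sum $X_{[i,j+1]}$, first column sum $X_{[i+1,j]}$ and first entry $X_{[ij]}$. Its margins are fixed by the boundary and the earlier points. Let $P_k$ be the hypergeometric distribution of its first entry. Cancelling factorials gives $P(T)=\prod_kP_k$.

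\begin{lemma}\label{lem:approx}
There are nonnegative functions $P'_k\le P_k$ and $P''\le P':=\prod_kP'_k$ of the candidates with the following properties.
\begin{itemize}
\item[(i)] $P'_k$ depends only on the context and on the prefix sums of the sketch at points $1,\dots,k$.
\item[(ii)] $P''$ depends only on $Z$ and on the leading $b$ bits of the $\mu_i$.
\item[(iii)] At the true candidate, $P'_k\ge(1-2^{1-b/2})P_k$ and $P''\ge(1-2L^{-4})P(T)$.
\end{itemize}
\end{lemma}
\begin{proof}
A $2\times2$ table is described by its four expectations $E$ and by the difference $x$ between its first entry and the expectation of that entry. Formula \eqref{eq:stirling} applies to it and extends to real arguments. For an entry $E\pm x$ with $|x|\le E/2$ we have $\partial\iota/\partial x=O(|x|/E)$ and $\partial\iota/\partial E=O(x^2/E^2)$. Also $(\ln\psi)'(y)=O(1/y)$. Suppose that all $E\ge\omega^2/2$ and $x=O(L^{10}\omega)$. Then knowing each $E$ to relative error $\eta$, and $x$ to absolute error $\eta\omega$, determines $\ln P_k$ up to $O(L^{20}\eta)$.

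Call a candidate \emph{$k$-moderate} if the prefix sums of its sketch at points $1,\dots,k$ are at most $L^{10}$ in absolute value. The entries and margins of its $k$th table are then within a factor $1\pm O(L^{10}/\omega)$ of their values for the matrix $X_{ij}=\mu_i$. Let $D_{ij}=X_{ij}-\mu_i$, $\theta=(\lambda_1+\dots+\lambda_i)/(\lambda_1+\dots+\lambda_{i+1})$ and $\theta'=j/(j+1)$. Expanding $x=X_{[ij]}-X_{[i+1,j]}X_{[i,j+1]}/X_{[i+1,j+1]}$ to first order gives
\begin{equation}\label{eq:lin}
x=D_{[ij]}-\theta D_{[i+1,j]}-\theta'D_{[i,j+1]}+\theta\theta'D_{[i+1,j+1]}+O(B^2L^{22}).
\end{equation}
In a caterpillar $D_{[2,j]}$ is on the scale $\tau$, but there $\theta\tau\le2\omega$. So the conditions on $E$ and $x$ hold.

The data in (i) give these four prefix sums of $D$ with error $O(B^22^{-b})$ on their scales, and the $\mu_i$ with relative error $O(2^{-b})$. Substituting them in the exact expressions for $E$ and $x$ achieves $\eta=2^{-b}L^{O(1)}$. On $k$-moderate candidates, let $P'_k$ be $1-2^{-b/2}$ times the resulting estimate of $P_k$. Let it be zero elsewhere.

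Next consider the candidates with all $|Z_{ij}|\le2L^9\omega$. They include the true one, by Lemma~\ref{lem:close}, and they are $k$-moderate for every $k$. For all of them $H-Z$ is the same up to $O(q)$, and so is $O(\delta\omega)$. The linear form in \eqref{eq:lin} vanishes on the terms of \eqref{eq:split} that contain $s$, $\Psi$ or $\Gamma$. We may therefore replace $D$ by $H$ in it, where $H_{[p,j]}=0$. Thus the data in (ii) achieve $\eta=O(B^2\delta)$ for every $k$, and give $\ln\prod_kP_k$ up to $O(B^4L^{20}\delta)\le L^{-9}$. On these candidates, let $P''$ be $1-L^{-4}$ times this estimate of $\prod_kP_k$. Let it be zero elsewhere. All the stated inequalities follow.
\end{proof}

\paragraph*{A mixture of descriptions}
The lemma splits $P(T)$ into nonnegative terms,
\begin{equation}\label{eq:mix}
P(T)=P''+(P'-P'')+\sum_kP'_1\cdots P'_{k-1}\,(P_k-P'_k)\,P_{k+1}\cdots P_\kappa.
\end{equation}
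Each term corresponds to a description of the tile by a few \emph{messages}.
\begin{enumerate}
\item The first message is a matrix $Z$, with probability $q^\kappa P''$, or else an \emph{escape}, with the remaining probability. Its distribution does not depend on the margins.
\item After an escape comes a second message. It is either the sketch, with weight $q^\kappa(P'-P'')$, or an index $k$ together with the prefix sums of the sketch at the points before $k$. The latter has weight $q^{k-1}P'_1\cdots P'_{k-1}(1-\sum P'_k)$, where the sum is over the values at point $k$. These weights add up to the escape probability.
\item After an index $k$, the exact values $X_{[ij]}$ at points $k,\dots,\kappa$ are separate messages, with weights $P_k-P'_k,P_{k+1},\dots,P_\kappa$. We then call the tile \emph{exceptional}.
\end{enumerate}
Weights are normalized to probabilities. The residues of the points not covered by step 3 are kept as raw slices. Charge $\lg(1/\gamma)$ for a message of probability $\gamma$, and $\lg q$ for a raw residue. The normalizations cancel, so a description costs $\lg(1/A)$ in total, where $A$ is its term in \eqref{eq:mix}.

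The encoder picks the term by binary \emph{decisions}. For $k=1,2,\dots,\kappa$ it stops at the $k$th term of the sum with probability $1-P'_k/P_k$. If it has not stopped, it takes $P'-P''$ with probability $1-P''/P'$, and otherwise $P''$. So the term $A$ is picked with probability $A/P(T)$.

\paragraph*{Getting the bits back}
Let $Q=W^{O(1)}$ be a power of two that is at least $W$ and at least the number of values of any message. A \emph{carrier} is a field of $3\lg Q$ bits of other data. Each coded tile will be handed $L$ carriers. It turns them and its description into items as follows, using a fresh carrier $y$ each time.
\begin{itemize}
\item \emph{A decision} whose rarer outcome has probability $\phi$. Add a random offset to $y$ modulo $Q^3$, and take the rarer outcome if $y<\lfloor\phi Q^3\rfloor$. Keep the position of $y$ within the range of the outcome taken. The offsets are independent for each level and decision number.
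\item \emph{A message.} Give each value of probability $\gamma$ its own range of $R=\lceil\gamma Q^2\rceil$ integers below $Q^2+Q$. Keep element number $y\bmod R$ of the range of the actual value, as a digit of the fixed radix $Q^2+Q$. Also keep $\lfloor y/R\rfloor$, of radix $\lceil Q^3/R\rceil$.
\item Join each of these digits, and each raw slice, with one more carrier, so that its radix is at least $W^3$. The result is an item. Unused carriers are items too.
\end{itemize}
This uses $O(B^2+L/b)$ carriers and yields at most $L$ items. An item is keyed by its instance, its tile and its role.

Beyond its carrier, a message of probability $\gamma$ costs $\lg(1/\gamma)+O(1/Q)$ bits. A decision whose outcome has probability $\gamma$ \emph{saves} at least $\lg(1/\gamma)-O(1/Q)$ bits. Whichever term is picked, the items therefore exceed the carriers by at most
\begin{equation}\label{eq:tilecost}
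\lg\frac1A-\lg\frac{P(T)}A+O(B^2/Q)=\lg\frac1{P(T)}+O(B^2/Q)
\end{equation}
bits. A message is read from one item once its distribution is known. A carrier is recovered from $O(1)$ items once the tile is known exactly.

\subsection{Encoding the Buckets}

A node with $a_v=0$ has a single bucket, to which Lemma~\ref{lem:bucket} applies because $\ell_v<KB$. We store it plainly, with $O(L)$ extra bits. Now let $a_v\ge1$. The tile directly above a bucket has $\min_i\mu_i<KB$, so it is coded or irregular. We call the bucket \emph{regular} or \emph{irregular} accordingly.

\paragraph*{Regular buckets}
By \eqref{eq:typical}, Lemma~\ref{lem:bucket} applies and $\lg\MM\ge K/2$. A unit change in one frequency changes $\lg\MM$ by $O(L)$, and by only $O(\mu_1/\mu_2)$ for the second symbol in a caterpillar. So, by \eqref{eq:typical} again, the lengths $M$ of the regular buckets of $v$ differ by at most $L^{70}$.

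The bit string of a regular bucket is cut into three parts. The first consists of $L^2$ carriers, $L$ for each tile of $v$ above the bucket. The second has a length $f_v\ge K/4$ common to the node, and goes to the filler. We choose $f_v$ so that the third part has between $3\lg W$ and $L^{71}$ bits. It is cut into items, and the spill joins one of them.

The filler of $v$ has one slot per regular bucket. A bucket uses the slot with its own number if there is one. The others use the slots left by irregular buckets, as recorded in a dictionary.

Each coded tile takes its carriers from a random bucket of the same node below it, its \emph{host}. The path to the host is drawn independently for each level. Carriers that no tile takes are stored directly as items.

\paragraph*{Irregular buckets}
An irregular bucket supplies $L^2$ carriers equal to zero and $L^6$ zero bits of filler. Its content is stored separately. Cut it every $U_v=\lfloor K^2m_v/\ell_v\rfloor$ positions, and after every $K^2$ occurrences of symbols other than the last. Store each piece plainly with Lemma~\ref{lem:bucket}, together with its frequencies and the rank of every symbol at its start. Predecessor structures with step $U_v$, one for positions and one per symbol, find the piece that a query needs. The overhead is $O(BL)$ bits per piece.

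If there are more than two pieces, then the length of the bucket is at least $U_v$ or an active frequency is at least $K^2/B$. Such a count $N$ belongs to an entry with $\chi\ge N/4>L^{14}$. So the pieces beyond $O(1)$ per bucket number $O(B/K^2)$ times the sum in Lemma~\ref{lem:rare}.

\paragraph*{Space}
By Lemma~\ref{lem:rare}, all the overhead of irregular tiles and buckets is $O(BL^6\cdot\Sigma/L^7)=o(\Sigma)$. It is covered by the unused budget of the irregular tiles. There are $O(mL/\Lambda)$ other explicit tiles, which take $O(mL^3/\Lambda)$ bits. Coded tiles and regular buckets exceed their budgets in \eqref{eq:budget} by $O(m/W)$ bits in total, by \eqref{eq:tilecost} and Lemma~\ref{lem:bucket}. The nodes take $O(\sigma L)$ bits.

We add two kinds of samples, within the same bounds. For a leaf $u$ with parent $v$, let $a_u$ be the largest $a\le a_v$ with $B^a\le\max(1,m_u/\Lambda)$. We store $\rank_u$ at the endpoints of the intervals of depth $a_u$. We also store the endpoints of the intervals at the largest depth $a$ with $B^a\le\max(1,m/\Lambda)$. Both kinds get predecessor structures with step $\Lambda$. The deeper intervals that contain a position are then computed in time $O(h)$.

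\subsection{Queries}

Every query concerns a \emph{point}, formed by a symbol and a position, one of which may be its answer. We only consult tiles that contain this point. They form its \emph{cone}, with at most one tile per level.

\paragraph*{Evaluating a tile}
To \emph{evaluate} a coded tile is to compute its context, its sketch and its matrix $Z$. Results are remembered during the query, in a lazily initialized array indexed by levels.

When we need the matrix $Z$ or a slice of some coded tile, we read its first message. If that is not an escape, both are available at once. Otherwise we evaluate that tile.

To evaluate $T$ we need one column of $\hat X^\leftarrow$ and one row of $\hat X^\uparrow$. We recursively evaluate each coded parent in which $T$ lies inside an open row or an open column. For the other parents, the identity $\hat X=Y+Z+C$ suffices:
\begin{itemize}
\item An entry of $C^\nwarrow$ outside the open rows and columns is zero.
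\item A column of $C^\leftarrow$ that is not open depends on the margins only through the sum of that column. Up to a change of unit, that sum is the entry of $\hat X^\nwarrow$ corresponding to $T$.
\item The same holds for a row of $C^\uparrow$ that is not open.
\end{itemize}
This gives the context of $T$, then $Y$ and $C$, and then its messages. All calls go to proper ancestors, and no carrier is ever needed.

Apart from recursive calls, a tile that is not exceptional takes constant time. An exceptional tile needs the whole residues on its boundary and up to $\kappa$ more messages, and must rebuild its slices. This takes time $O(B^2L/b)=O(L^{0.2})$.

To read a carrier taken by $T$, we evaluate $T$ and compute $X$ exactly. If $\tau\le2^b$, all units involved are $1$ and this takes constant time. Otherwise we call $T$ \emph{large}, and it takes time $O(L^{0.2})$, once per query.

\paragraph*{Computing access and rank}
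We start in the bucket of the root that contains the position. In a bucket $(v,I)$, the tile above gives the frequencies, and Lemma~\ref{lem:bucket} gives a child $u$ and a rank within $(u,I)$. This takes time $O(\log_BU_v)$, which in a caterpillar also covers reading the whole residues that give $N(v,I)$. These times add up to $O(h)$ along a path of the tree.

We must then turn this into a rank within $(u,I')$, where $I'$ is the ancestor of $I$ at depth $a_u$. That is, we must count the symbols below $u$ between the left ends of $I'$ and $I$. We walk down the tiles of $v$ from $I'$ to $I$. We maintain the alternating sum of $q\lfloor F/q\rfloor$ for the part of row $u$ between the left end of $I'$ and that of the current interval. A step adds a row prefix of $\hat X$, and refines the unit with $O(\lg B)$ residue bits at the four corners. The last tile has $q=1$, so the result is exact.

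If row $u$ is not active, then $u$ is a leaf, and we subtract the active rows from the count for $v$. That count is a length if $v$ is the root. Otherwise it is maintained in the same way through the tiles $T^\uparrow$, and made exact at the end by reading four whole residues in time $O(h)$.

If $u$ is internal, $(u,I')$ is the next bucket. If it is a leaf, we add the sampled rank. The walks have $a_{\rm root}-a_{\rm leaf}\le h+1$ steps \emph{in total}, because $B^{a_{\rm root}}\le m$ and $B^{a_{\rm leaf}+1}>m_{\min}/\Lambda$.

\paragraph*{Computing select}
We find the interval of depth $a_u$ from the samples of the leaf, and visit the nodes from the leaf to the root. The walks are the same, except that each step must choose a column. At the start of a walk we read the whole residues at the left end of $I'$. In an explicit tile the count is then exact, and the fusion tree gives the column.

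In a coded tile, let $\mu$ be the value $\mu_i$ of our row. By \eqref{eq:typical}, a division leaves $O(1)$ possible columns. Rounded counts err by at most $\sqrt\mu$, so they settle the choice unless the target rank is within $2\sqrt\mu$ of an inner boundary. In that case we read whole residues, in time $O(1+\lg\mu/b)$. From then on the target stays within $2\sqrt\mu$ of an end of the current interval. So this case cannot recur in the walk until the value of the row has dropped to $8\sqrt\mu$. The terms $\lg\mu/b$ thus decrease geometrically. For an active row, all these readings cost no more than a constant times the length of the walk. For the row that is not active, they cost $O(h)$.

\paragraph*{Query time}
Fix the string and a point. The procedures above make $O(h)$ steps and request $O(h)$ evaluations, including those for carriers. We show that the remaining work is $O(h)$, except with probability $O(B^{-h})$.

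Given the open rows and columns and the hosts, the offsets make the decisions of different tiles of the cone independent. By Lemma~\ref{lem:approx}, a tile escapes with probability at most $2L^{-4}$. So $h$ or more tiles of the cone escape with probability at most $(2L^{-2})^h\le B^{-h}$. Assume that fewer do. Call the requested tiles and the escaping tiles \emph{sources}. There are at most $c_1h$ of them, for a constant $c_1$.

Call a tile of the cone \emph{hot} if the point lies in one of its open rows or columns. These events are independent, and each has probability at most $2/g$. Every evaluated tile that is not a source is hot, and is a parent of another evaluated tile. If there are at least $x$ such tiles, then some forest of parent links, with at most $c_1h$ roots, has exactly $x$ other nodes, all hot. Such a forest is described by its roots and three bits per node. So the probability that one exists is at most
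\[
(8L^2)^{c_1h+1}(16/g)^x.
\]
Since $g=L^{\Omega(1)}$, this is below $B^{-h}$ for some $x=O(h)$.

It remains to count the operations of cost $O(L^{0.2})$. A tile is exceptional with probability at most $\kappa2^{1-b/2}\le2^{-\sqrt L}$. A tile more than $\sqrt L$ depths above its buckets has a host containing the point with probability at most $2^{-\sqrt L}$. The probability that $\lceil h/L^{0.2}\rceil$ tiles of the cone are of these two kinds is at most $(2L^22^{-\sqrt L})^{h/L^{0.2}}\le B^{-h}$.

Finally, a large tile within $\sqrt L$ depths of its buckets has $m_v/\ell_v\ge2^{2b}/(KB^{\sqrt L+1})\ge2^b$. This happens only in a caterpillar, and at no more than $L/b$ nodes. Such tiles cost $O(L^{0.1+0.5+0.2})$ in total. If there are any, then $h\ge b/\lg B$, which is larger.

There are $m\sigma$ points, and $B^h\ge\Lambda\sigma$. We have proved the following.

\begin{lemma}\label{lem:instance}
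An instance can be represented by plain data, $O(m)$ items and a filler of at least $L^4$ bits per item, of total size $\lg\MM+O(\sigma L+mL^3/\Lambda)$. The representation uses $L^{O(1)}$ random bits, which may be shared by all instances. For every choice of them, all access, rank and select queries are answered correctly. The expected number of queries that exceed a time bound $O(h)$ is $O(m/\Lambda)$.
\end{lemma}

\section{Contiguous Monotone Runs}\label{sec:runs}

\subsection{Reduction to the Three Shapes}

\paragraph*{Construction}
Let $S[j]$ be the number of the run that contains the value $j$. If run $c$ is ascending and starts at position $i_c$, then
\[
\pi(i_c+k-1)=\select_c(k),\qquad\text{and}\qquad\pi^{-1}(j)=i_c+\rank_c(j)-1\ \text{ when }S[j]=c.
\]
For a descending run we count from its other end. The starts of the runs go in a predecessor structure with step $\Lambda$. It remains to store $S$.

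Group the runs into at most $L+1$ \emph{classes} by the value of $\lfloor\lg n_c\rfloor$. A class is \emph{rare} if its total length is below $n/\Lambda$. We store the $O(nL/\Lambda)$ occurrences of symbols of rare classes plainly, with their ranks, and delete them from $S$. Predecessor structures with step $\Lambda$ translate positions in both directions.

Sort the other classes by decreasing mass, and let $m$ be their total. The first \emph{band} is the shortest prefix of this list that leaves mass at most $m/B$. The next bands are formed in the same way from the rest. The last class of a band is the heaviest of at most $L+1$ classes whose total mass exceeds $m/B$. So every class has at least a $1/L^2$ fraction of the mass of its band. We identify a symbol in four stages.
\begin{enumerate}
\item The string of bands is a caterpillar instance.
\item Within a band, the class is identified by a tree of degree at most $B$ and constant depth. Each node of this tree is a separate star instance.
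\item A class with $\sigma'$ runs, $B^d\le\sigma'<B^{d+1}$, is divided into $B^d$ groups whose numbers of runs differ by at most one. Their masses are within a factor $4$, so the string of groups is a complete instance.
\item Within a group, the string of its at most $B$ runs is a star instance.
\end{enumerate}
Instances with one symbol are omitted. The instances are linked as the nodes of a wavelet tree of constant depth. So a query on $S$ makes $O(1)$ queries on instances.

\paragraph*{Space and construction cost}
The instances have total length $O(n)$ and $O(\rho)$ leaves in all. Their multinomial coefficients multiply to at most $\MM(n_1,\dots,n_\rho)$. We apply Lemma~\ref{lem:instance} to each of them. By Markov's inequality, with probability at least $5/6$ only $O(n/\Lambda)$ queries exceed their time bound. Their answers go in a dictionary that is consulted first. We then store all the items and fillers together with Lemma~\ref{lem:pack}.

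On the word RAM, the lookup tables and the random bits take $W^{O(1)}$ bits. This is at most $n/L^t$ when $t\le\varepsilon\lg n/\lg\lg n$, for a small constant $\varepsilon$. The permutation needs only $O(n)$ different queries on instances, since $\rank_c(j)$ is used only when $S[j]=c$. We run them all to find the slow ones, and draw new random bits if there are too many. The expected construction time is $nW^{O(1)}$.

In the cell-probe model we use part (b) of Lemma~\ref{lem:pack}. One draw of all the random bits succeeds on a given input with probability at least $1/2$. There are fewer than $2^{n^2}$ inputs, so some fixed list of $n^2$ draws contains a successful one for every input. The structure records its index in $O(L)$ bits.

\paragraph*{Query time}
Stars and caterpillars have $h=O(t)$. The complete instance that contains run $c$ has $h=O(t+\log_B\sigma')$, where $\sigma'\le\min(\rho,2n/n_c)$. Averaging $\lg(2n/n_c)$ over the elements gives $\HH+1$. This yields our main result.

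\begin{theorem}\label{thm:main}
Let $\pi$ be a permutation of $[1..n]$ divided into $\rho$ contiguous monotone runs, with lengths $n_1,\dots,n_\rho$ of entropy $\HH$, and let $t\ge1$ be an integer. Then $\pi$ can be stored in
\[
\lg\frac{n!}{n_1!\cdots n_\rho!}+O\Bigl(\rho\lg n+\frac n{\lg^tn}\Bigr)\ \le\ n\HH+O\Bigl(\rho\lg n+\frac n{\lg^tn}\Bigr)
\]
bits, so that $\pi(i)$ and $\pi^{-1}(i)$ are computed deterministically in worst-case time $O(t+\lg\rho/\lg\lg n)$. For uniformly random $i$ the average time is $O(t+\HH/\lg\lg n)$.

This holds for every $t$ in the cell-probe model. It holds on the word RAM for $t\le\varepsilon\lg n/\lg\lg n$, where $\varepsilon>0$ is an absolute constant, with expected construction time $n^{1+o(1)}\lg^{O(t)}n$.
\end{theorem}

Values of $t$ above $\lceil\lg n/\lg\lg n\rceil$ are covered by that value, at which $n/\lg^tn\le1$.

\begin{corollary}
For every constant $c$, worst-case time $O(1+\lg\rho/\lg\lg n)$ is achieved with $n\HH+O(\rho\lg n+n/(\rho\lg n)^c)$ bits in the cell-probe model, and with $n^{1-\Omega(1)}$ further bits on the word RAM. In the cell-probe model, time $O(\lg n/\lg\lg n)$ is achieved with $n\HH+O(\rho\lg n)$ bits.
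\end{corollary}
\begin{proof}
For the first claim take $t=\lceil c(1+\lg\rho/\lg\lg n)\rceil$, capped at $\lfloor\varepsilon\lg n/\lg\lg n\rfloor$ on the RAM. For the second take $t=\lceil\lg n/\lg\lg n\rceil$.
\end{proof}

\subsection{Optimality of the Trade-off}

P\u{a}tra\c{s}cu and Viola \cite{PV10} proved that supporting rank on bitmaps of length $n$, with $t$ probes to words of $w$ bits, requires $n+n/w^{O(t)}$ bits. Their bound transfers directly.

\begin{corollary}\label{cor:lower}
Let $\rho\ge2$. If a scheme stores every permutation with at most $\rho$ runs in $n\HH+r$ bits and computes $\pi^{-1}$ with $t$ probes, then $r\ge n/\lg^{O(t)}n-O(\lg n)$.
\end{corollary}
\begin{proof}
Given a bitmap with $z$ zeros, let $\pi$ list the positions of its zeros and then those of its ones. It has at most two runs, so $\HH\le1$. Store $\pi$ and $z$. With $i=\pi^{-1}(j)$, the value $\rank_1(j)$ is $j-i$ if $i\le z$, and $i-z$ otherwise.
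\end{proof}

Thus, for every query time $t$ above a suitable constant times $1+\lg\rho/\lg\lg n$, the $o(n)$ term of \cite{BN11} can be replaced by $n/\lg^{\Theta(t)}n$. In the worst case over permutations with at most $\rho$ runs, it cannot be replaced by less until the term $O(\rho\lg n)$ takes over.

\subsection{Sequences over Any Alphabet}

The same structure improves the sequence representation of \cite[Theorem~5]{BN11}.

\begin{theorem}
For the same models and values of $t$ as in Theorem~\ref{thm:main}, a string $S[1..n]$ over $[1..\sigma]$, $\sigma\le n$, can be stored in $n\HH_0(S)+O(\sigma\lg n+n/\lg^tn)$ bits, with access, rank and select in worst-case time $O(t+\lg\sigma/\lg\lg n)$.
\end{theorem}
\begin{proof}
The reduction above applies to any string, and Lemma~\ref{lem:instance} covers all rank queries. We now include all the slow ones in the dictionary. It remains to support $\rank_c$ for the symbols of rare classes. We keep the occurrences of each in a predecessor structure with step $\sigma\Lambda$. These take $O(\sigma+nL/\Lambda)$ words in total, and answer in time $O(t+\lg\sigma/\lg\lg n)$.
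\end{proof}

\section{Conclusions}

\paragraph*{Height and redundancy}
For queries that follow one path of a wavelet tree, the height of the tree and the reduction of its redundancy are additive costs. The counts that guide a query can be part of the entropy-coded data, and a query still has to decode only a number of tiles proportional to the length of its path.

\paragraph*{What remains}
Corollary~\ref{cor:lower} concerns the dependence on $t$. It does not address the term $\lg\rho/\lg\lg n$, nor each vector of run lengths separately. We have left the $O(\rho\lg n)$ term of the space unchanged. On the word RAM, lookup tables stop the trade-off at redundancy $n^{1-\Omega(1)}$. Our constants are far from practical, and it would be interesting to reach the same bounds within the construction time of \cite{BN11}.

\end{document}
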